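\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plain]{fullpage}

\newcommand{\tw}{\textsf{\textup{tw}}}
\newcommand{\con}{\textsf{\textup{con}}}
\newcommand{\F}{\mathcal{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{claim}{Claim}[section]

\begin{document}
\title{\bf Computing the Treewidth of Line Graphs:\\ A Threshold at Treewidth Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The treewidth of the line graph $L(G)$ measures the congestion needed to embed $G$ into a tree, and the cost of contracting a tensor network on $G$. This paper determines the complexity of computing it under each bound on the treewidth of $G$. If $G$ has treewidth at most $2$, then it can be computed in polynomial time, even with edge weights given in binary. If $G$ has treewidth $3$, then the problem is NP-hard, even when $G$ is simple, unweighted, and one vertex away from having treewidth $2$. On these graphs it is also NP-hard to approximate within an additive error of $|E(G)|^{1-\epsilon}$.
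\end{abstract}

\section{Introduction}
\label{sec:intro}

Many hard problems about a graph $G$ become easy when its treewidth $\tw(G)$ is bounded. This paper asks whether computing the treewidth of the line graph $L(G)$ is one of them.

The parameter $\tw(L(G))$ arises in two other ways. Harvey and Wood~\cite{HW} proved that $\tw(L(G))+1$ is the \emph{vertex congestion} $\con(G)$, introduced by Bienstock~\cite{Bienstock} and defined in Section~\ref{sec:embed}. Markov and Shi~\cite{MS} showed that $\tw(L(G))$ is the exponent in the cost of contracting a tensor network on $G$. For networks with unequal bond dimensions, the same role is played by the edge-weighted version of $\con(G)$; see O'Gorman~\cite{OGorman}.

If $G$ has maximum degree $\Delta(G)\geq 1$, then (see~\cite{HW})
\begin{equation}
\label{eq:known}
\max\{\tw(G),\Delta(G)\}-1\;\leq\;\tw(L(G))\;\leq\;(\tw(G)+1)\Delta(G)-1 .
\end{equation}
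So if both $\tw(G)$ and $\Delta(G)$ are bounded, then Bodlaender's algorithm~\cite{Bodlaender} finds $\tw(L(G))$ in linear time. If $\tw(G)=1$, then $\tw(L(G))=\Delta(G)-1$~\cite{HW}. On the negative side, treewidth is NP-complete on cubic line graphs~\cite{cubic}, and it is hard to approximate on general graphs~\cite{Bonnet}. None of these results decides the case of bounded treewidth and unbounded degree. We settle this case for every bound on the treewidth.

\paragraph{Hardness.}
Our first theorem is proved in Section~\ref{sec:hard}.

\begin{theorem}
\label{thm:hard}
Given a simple graph $G$ and an integer $k$, it is NP-complete to decide whether $\tw(L(G))\leq k$. This remains true when $G$ is bipartite, has pathwidth at most $5$, and has a vertex $h$ with $\tw(G-h)\leq 2$. For each fixed $\epsilon>0$, it is NP-hard to approximate $\tw(L(G))$ on these graphs within an additive error of $|E(G)|^{1-\epsilon}$.
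\end{theorem}

The graphs in Theorem~\ref{thm:hard} have treewidth at most $3$, have no $K_5$ minor, and become planar when one vertex is deleted. Gurski and Wanke~\cite{GW} proved that $L(G)$ has clique-width at most $2\,\tw(G)+2$. This gives the following.

\begin{corollary}
Treewidth is NP-complete on line graphs of clique-width at most $8$.
\end{corollary}

\paragraph{An Algorithm.}
Our second theorem shows that the vertex $h$ is needed. It is proved in Sections~\ref{sec:sweeps} and~\ref{sec:algorithm}.

\begin{theorem}
\label{thm:easy}
Let $G$ be an $n$-vertex graph with $\tw(G)\leq 2$ and with non-negative edge weights. Given $k$, one can decide whether $\con(G)\leq k$ using $O(n^5)$ additions and comparisons. If the weights are integers given in binary, then $\con(G)$ can be computed in polynomial time. In particular, $\tw(L(G))$ can be computed in polynomial time.
\end{theorem}

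Thus, unless $\mathrm{P}=\mathrm{NP}$, the parameter $\tw(L(G))$ is computable in polynomial time on graphs of treewidth at most $r$ if and only if $r\leq 2$.

For embeddings into paths the weighted problem becomes hard sooner: Monien and Sudborough~\cite{MonienSudborough} proved that weighted cutwidth is NP-complete on trees. In an embedding into a tree, a difficult part of the graph can be moved to a branch of its own. Our algorithm exploits this freedom and our reduction has to overcome it.

The algorithm uses two known ideas. The first is to summarise part of a layout by a sequence of peaks and valleys. This appears in series-parallel scheduling~\cite{AK}, in the typical sequences of Bodlaender and Kloks~\cite{BK}, and in the work of Bodlaender, Jaffke and Telle~\cite{BJT} on linear layouts of series-parallel digraphs. The second is to uncross a layout with a small cut, as in~\cite{BS,Tamaki}. The main step here is Lemma~\ref{lem:best}. It shows that a subgraph attached at two vertices has a single tree embedding that is optimal whatever the rest of the graph does.

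These results fall short of a classification of all minor-closed classes. In particular, we do not determine the complexity of $\con(G)$ for planar $G$, a question recently recorded by Li~\cite{Li}. The \emph{edge} congestion of a planar graph can be computed in polynomial time~\cite{ST}.

\section{Embeddings of Weighted Graphs}
\label{sec:embed}

Let $G$ be a graph with at least two vertices and with non-negative edge weights. Parallel edges act as one edge carrying the sum of their weights. In an unweighted graph every edge has weight $1$.

An \emph{embedding} of $G$ is an injection from $V(G)$ to the leaves of a tree $T$ with maximum degree at most $3$. We identify each vertex with its leaf, and route each edge of $G$ along the path in $T$ between its ends. The \emph{load} of a node or edge of $T$ is the total weight routed through it, including routes that end there. The \emph{congestion} of the embedding is the largest load of a node, and $\con(G)$ is the least congestion of an embedding of $G$.

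\begin{theorem}[{\cite[Theorem~2.4]{HW}}]
\label{thm:HW}
For every simple unweighted graph $G$ with at least one edge, $\con(G)=\tw(L(G))+1$.
\end{theorem}

For disjoint $X,Y\subseteq V(G)$, let $w(X,Y)$ be the total weight of the edges between $X$ and $Y$. The \emph{order} of $X$ is $c(X):=w(X,V(G)-X)$. We use the standard inequalities
\begin{align}
c(X\cap Y)+c(X\cup Y)&\leq c(X)+c(Y), \label{eq:sub}\\
c(X-Y)+c(Y-X)&\leq c(X)+c(Y), \label{eq:posi}
\end{align}
which hold for all $X$ and $Y$. For disjoint $X$ and $Y$, define
\begin{equation}
\label{eq:load}
\ell(X,Y):=c(X\cup Y)+w(X,Y)=\tfrac12\bigl(c(X)+c(Y)+c(X\cup Y)\bigr).
\end{equation}
This is the total weight of the edges between different parts of $(X,\,Y,\,V(G)-X-Y)$. So it is symmetric in the three parts, and it is at least the order of each part. A non-leaf node of $T$ splits $V(G)$ into three parts, possibly empty, and its load is given by \eqref{eq:load}. The load of an edge of $T$ is the order of the set of vertices on either side of it.

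Given $k\geq 0$, define the \emph{$k$-good} sets recursively:
\begin{itemize}
\item the empty set is $k$-good, as is each singleton of order at most $k$,
\item if $X$ and $Y$ are disjoint $k$-good sets and $\ell(X,Y)\leq k$, then $X\cup Y$ is $k$-good.
\end{itemize}
A derivation by these rules is a rooted tree in which every load is at most $k$. Hence $\con(G)\leq k$ if and only if $V(G)$ is $k$-good. Moreover, in an embedding of congestion at most $k$, the vertices on one side of any edge of $T$ form a $k$-good set.

The next lemma removes weights. If $G$ has positive integer weights, let $G^*$ be the simple bipartite unweighted graph obtained by replacing each edge of weight $d$ by $d$ internally disjoint paths of length $2$.

\begin{lemma}
\label{lem:subdivide}
If $\con(G)>c(\{v\})$ for every $v\in V(G)$, then $\con(G^*)=\con(G)$.
\end{lemma}
\begin{proof}
Restrict an embedding of $G^*$ to $V(G)$. For each new path $(u,x,v)$, the route from $u$ to $v$ lies in the union of the routes of $ux$ and $xv$. So no load increases, and $\con(G)\leq\con(G^*)$.

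Now let $k:=\con(G)$. Assign each new vertex to one of its two neighbours, and let $X_v$ consist of $v\in V(G)$ and the vertices assigned to $v$. Build $X_v$ from $\{v\}$ by adding one vertex at a time. The order stays equal to $c(\{v\})$, and each union has load $c(\{v\})+1\leq k$. So $X_v$ is $k$-good in $G^*$. The number of edges between $X_u$ and $X_v$ is the weight between $u$ and $v$ in $G$. Thus a derivation showing that $V(G)$ is $k$-good also shows that $V(G^*)$ is $k$-good.
\end{proof}

\section{Hardness at Treewidth Three}
\label{sec:hard}

This section proves Theorem~\ref{thm:hard}. We reduce from the following problem. There are Boolean variables numbered $1,\dots,n$, and $m\geq1$ clauses. Each clause is a list of four variables, not necessarily distinct. An assignment is \emph{balanced} if exactly two entries of each clause are true. Deciding whether a balanced assignment exists is NP-complete by Schaefer's dichotomy theorem~\cite{Schaefer}, because the relation ``exactly two of four'' is not $0$-valid, $1$-valid, Horn, dual-Horn, affine or bijunctive.

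By adding unused variables, assume that $n\geq 8$. Let $\mu_{ij}$ be the number of times that variable $i$ appears in clause $j$. Define
\[
H_i:=\sum_{j=1}^m(2j-1+\mu_{ij}),\qquad
\sigma:=\sum_{i=1}^n H_i=nm^2+4m,\qquad
P:=\sigma-1,
\]
and let $K:=n(P+2m+1)+2\sigma$. Since $H_i\leq m^2+4m$ and $n\geq 8$, we have $P>2H_i$.

Construct a weighted graph $G$ as follows. Start with three vertices $s,t,h$. For each variable $i$, add a path
\[
Q_i:=(s,\;a_{im},\dots,a_{i1},\;v_i,\;b_{i1},\dots,b_{im},\;t)
\]
with new internal vertices, in which every edge has weight $P$. Then add the following \emph{light} edges:
\begin{itemize}
\item $v_is$ and $v_it$, each of weight $2m+1$,
\item $a_{ij}s$ and $b_{ij}t$, each of weight $2j-1$, for $1\leq j\leq m$,
\item $a_{ij}h$ and $b_{ij}h$, each of weight $2j-1+\mu_{ij}$, for $1\leq j\leq m$.
\end{itemize}
The construction is symmetric under exchanging $s$ with $t$ and each $a_{ij}$ with $b_{ij}$.

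The idea is that an embedding chooses an assignment at the node where the paths to $s$, $t$ and $h$ meet. The path to $s$ checks that at least half of the entries in each initial segment of the clauses are false. The path to $t$ checks that at least half are true.

\begin{lemma}
\label{lem:reduction}
We have $\con(G)\geq K$, with equality if and only if there is a balanced assignment. Moreover, $c(\{u\})<K$ for every $u\in V(G)$.
\end{lemma}
\begin{proof}
Consider partitions $(A,B,C)$ of $V(G)$ with $s\in A$, $t\in B$ and $h\in C$. Call such a partition \emph{standard} if $C=\{h\}$, every $a_{ij}$ is in $A$, and every $b_{ij}$ is in $B$. Standard partitions correspond to assignments, where variable $i$ is true if $v_i\in A$ and false if $v_i\in B$.

\begin{claim}
\label{claim:centre}
$\ell(A,B)\geq K$, with equality if and only if $(A,B,C)$ is standard.
\end{claim}
\begin{proof}
Say an edge is \emph{cut} if its ends are in different parts. Fix $i$, and consider the edges added for variable $i$. At least one of $v_is$ and $v_it$ is cut, as is at least one edge of $Q_i$. If two edges of $Q_i$ are cut, then the cut weight is at least
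\[
2P+2m+1>P+2m+1+2H_i.
\]
Otherwise $Q_i$ consists of a subpath in $A$ followed by a subpath in $B$. Then every edge from $Q_i$ to $h$ is cut, so the cut weight is at least $P+2m+1+2H_i$. Equality holds exactly when no light edge $a_{ij}s$ or $b_{ij}t$ is cut. The claim follows by summing over $i$.
\end{proof}

Every embedding has a node that separates $s$, $t$ and $h$ from each other. Hence $\con(G)\geq K$.

Fix a standard partition, and consider a set $Z$ with $s\in Z\subseteq A$. Call $Z$ \emph{initial} if it meets each $Q_i$ in a subpath starting at $s$. Define
\[
g(Z):=\sum_{(i,j)\,:\,a_{ij}\notin Z}\mu_{ij}.
\]

\begin{claim}
\label{claim:order}
If $Z$ is initial then $c(Z)=K-\sigma-g(Z)$. Otherwise $c(Z)>K$.
\end{claim}
\begin{proof}
For each $i$, exactly one of $v_is$ and $v_it$ leaves $Z$. For each $i$ and $j$, the light edge $a_{ij}h$ leaves $Z$ if $a_{ij}\in Z$, and the light edge $a_{ij}s$ leaves $Z$ otherwise. No other light edge leaves $Z$. So if $q$ edges of $Q_1\cup\dots\cup Q_n$ leave $Z$, then
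\[
c(Z)=n(2m+1)+\sigma-g(Z)+qP=K-\sigma-g(Z)+(q-n)P.
\]
Each $Q_i$ contributes an odd number to $q$. Thus $q=n$ if $Z$ is initial, and $q\geq n+2$ otherwise. In the second case $c(Z)-K\geq 2P-\sigma-4m=nm^2-2>0$.
\end{proof}

It follows that $\{s\}$ has order less than $K$, and by symmetry so does $\{t\}$. Also $c(\{h\})=2\sigma<K$, and every other singleton has order at most $2P+4m+2<K$. This proves the last statement of the lemma.

By \eqref{eq:load} and Claim~\ref{claim:order}, if $Z$ is initial and $Z'\subseteq Z$, then
\begin{equation}
\label{eq:step}
\ell(Z',Z-Z')\leq K\quad\Longleftrightarrow\quad w(Z',Z-Z')\leq\sigma+g(Z).
\end{equation}

\begin{claim}
If there is a balanced assignment, then $\con(G)\leq K$.
\end{claim}
\begin{proof}
Let $(A,B,C)$ be the corresponding standard partition. Starting from $Z=A$, we delete one vertex at a time until $Z=\{s\}$. We keep $Z$ initial, and check the right side of \eqref{eq:step} at each step.

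First, for $j=1,\dots,m$ in turn, delete $a_{ij}$ for every false variable $i$. When $a_{ij}$ is deleted, its weight to the rest of $Z$ is $P+2j-1=\sigma+2(j-1)$. Each earlier clause has two false entries, so $g(Z)\geq 2(j-1)$ at this time. At the end of this phase, $g(Z)=2m$.

Next, for each true variable $i$, delete $v_i,a_{i1},\dots,a_{im}$ in this order. Each of these vertices has weight at most $P+2m+1=\sigma+2m$ to the rest of $Z$, and $g(Z)\geq 2m$ throughout.

Reading these steps backwards shows that $A$ is $K$-good. By symmetry $B$ is $K$-good. Since $\ell(A,B)=K$ and $\ell(A\cup B,\{h\})=2\sigma<K$, the set $V(G)$ is $K$-good.
\end{proof}

\begin{claim}
If $\con(G)\leq K$, then there is a balanced assignment.
\end{claim}
\begin{proof}
Take an embedding of congestion at most $K$. By Claim~\ref{claim:centre}, the node separating $s$, $t$ and $h$ defines a standard partition $(A,B,C)$, and hence an assignment. Let $f_j$ be the number of false entries in the first $j$ clauses. We show that $f_j\geq 2j$ for $1\leq j\leq m$. If no variable is true then $f_j=4j$, so assume that some variable is true.

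Follow the path from this node to $s$, and for each edge record the set of vertices on the same side as $s$. This gives sets $A=Z_0\supseteq Z_1\supseteq\dots\supseteq Z_r=\{s\}$. They have order at most $K$, so they are initial by Claim~\ref{claim:order}. Define
\[
W:=\{a_{ij'}:1\leq i\leq n,\ j'>j\}\cup\{v_i:v_i\in A\}.
\]
Let $Z$ be the last recorded set that contains $W$, and let $Z'$ be the next one.

Suppose that $a_{ij'}\notin Z$. Then $j'\leq j$. Also $v_i\notin Z$ because $Z$ is initial, so variable $i$ is false. Hence $g(Z)\leq f_j$.

Some vertex $u\in W$ lies in $Z-Z'$. Let $Q_i$ be the path containing $u$. Since $Z$ and $Z'$ are initial, an edge of $Q_i$ joins $Z'$ to $Z-Z'$. So does the light edge $us$, which has weight at least $2j+1$. The node between the edges defining $Z$ and $Z'$ has load $\ell(Z',Z-Z')\leq K$. By \eqref{eq:step},
\[
\sigma+2j=P+2j+1\leq w(Z',Z-Z')\leq\sigma+g(Z)\leq\sigma+f_j.
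\]
Thus $f_j\geq 2j$. The same argument on the path to $t$ gives $4j-f_j\geq 2j$. So $f_j=2j$ for every $j$, and the assignment is balanced.
\end{proof}

The last two claims complete the proof of the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The problem is in NP, with a tree decomposition as a certificate. Let $G_N$ be obtained from $G$ by multiplying every weight by a positive integer $N$. By Theorem~\ref{thm:HW} and Lemmas~\ref{lem:subdivide} and~\ref{lem:reduction},
\[
\tw(L(G_N^*))+1=\con(G_N)=N\con(G).
\]
This equals $NK$ if there is a balanced assignment, and is at least $NK+N$ otherwise. The total weight $\omega$ of $G$ is polynomial in $n$ and $m$, and $G_N^*$ has $2N\omega$ edges. Taking $N=1$ proves NP-hardness. For $0<\epsilon<1$, let $N$ be the least integer with $N^{\epsilon}>4\omega$. Then $(2N\omega)^{1-\epsilon}<N/2$, which proves the hardness of approximation.

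It remains to check the structure of $G_N^*$, which is bipartite by construction. In $G-h$, for each $i$ in turn, eliminate $a_{im},\dots,a_{i1}$, then $b_{im},\dots,b_{i1}$, and then $v_i$. Each vertex has at most two neighbours when it is eliminated, and the only fill edge is $st$. So $\tw(G-h)\leq 2$. Replacing edges by parallel paths and adding pendant vertices preserve this bound. Hence $\tw(G_N^*-h)\leq 2$.

Finally, $G-\{s,t,h\}$ is a disjoint union of paths, so $G$ has a path decomposition of width at most $4$. For each new vertex of $G_N^*$, duplicate an original bag containing its two neighbours, and add the new vertex to the copy. Thus $G_N^*$ has pathwidth at most $5$.
\end{proof}

\section{Optimal Sweeps}
\label{sec:sweeps}

From now on fix $k\geq 0$, and write \emph{good} for $k$-good. In this section $H$ is any weighted graph with two distinct \emph{terminals} $x$ and $y$. Orders and loads are measured in $H$.

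A \emph{chain} is a sequence of sets $Z_0\subseteq\dots\subseteq Z_r$, each containing $x$ and avoiding $y$, such that each difference $D_i:=Z_i-Z_{i-1}$ is good. Its \emph{trace} is the sequence
\[
\bigl(c(Z_0),\ \ell(Z_0,D_1),\ c(Z_1),\ \dots,\ \ell(Z_{r-1},D_r),\ c(Z_r)\bigr),
\]
indexed from $0$. Its \emph{peak} is the largest entry of its trace. Note that each entry in an odd position is at least as large as its two neighbours. A \emph{sweep} is a chain from $\{x\}$ to $V(H)-\{y\}$.

An embedding of $H$ with congestion at most $k$ gives a sweep whose trace lists the loads of the edges and internal nodes on the path from $x$ to $y$. Conversely, every sweep with peak at most $k$ arises in this way: take a path from $x$ to $y$ with $r$ internal nodes, and hang a tree for $D_i$ from the $i^{\text{th}}$ of them.

Let $\alpha=(\alpha_0,\dots,\alpha_p)$ and $\gamma=(\gamma_0,\dots,\gamma_q)$ be sequences of non-negative numbers. A \emph{lattice path} runs from $(0,0)$ to $(p,q)$, and increases one coordinate by $1$ at each step. The sequence of values $\alpha_i+\gamma_j$ along a lattice path is a \emph{merge} of $\alpha$ and $\gamma$. Say $\alpha$ \emph{fits} $\gamma$ if some merge has every entry at most $k$. This relation is symmetric, and is preserved by reversing both sequences. A sweep fits $\gamma$ if its trace does. Think of $\gamma$ as the load that the rest of a larger graph places on the path from $x$ to $y$.

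For a real number $\tau$, let $\alpha^+(\tau)$ be the least entry in the longest initial segment of $\alpha$ whose entries are all at most $\tau$. If this segment is empty, let $\alpha^+(\tau):=\infty$. Define $\alpha^-(\tau)$ in the same way using final segments. The \emph{profile} of $\alpha$ is the triple $(\alpha^+,\alpha^-,\max\alpha)$. Write $\alpha\preceq\beta$ if $\max\alpha\leq\max\beta$ and
\[
\alpha^+(\tau)\leq\beta^+(\tau)\quad\text{and}\quad\alpha^-(\tau)\leq\beta^-(\tau)\quad\text{for all }\tau.
\]
For example, decreasing some entries of $\beta$ gives a sequence $\alpha\preceq\beta$.

\begin{lemma}
\label{lem:profile}
If $\alpha\preceq\beta$ and $\beta$ fits $\gamma$, then $\alpha$ fits $\gamma$.
\end{lemma}
\begin{proof}
Let $\tau_j:=k-\min\{\gamma_0,\dots,\gamma_j\}$. Since $\beta_0\leq\tau_0\leq\tau_j$, the value $\alpha^+(\tau_j)$ is finite. Let $i_j$ be the first position at which $\alpha$ takes this value. Then $i_0\leq i_1\leq\cdots$, and the entries $\alpha_0,\dots,\alpha_{i_j}$ are at most $\tau_j$.

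Consider a lattice path showing that $\beta$ fits $\gamma$, and say it steps from $(i,j)$ to $(i,j+1)$. Then $\beta_0,\dots,\beta_i\leq\tau_j$, so
\begin{equation}
\label{eq:cross}
\alpha_{i_j}=\alpha^+(\tau_j)\leq\beta^+(\tau_j)\leq\beta_i\leq k-\max\{\gamma_j,\gamma_{j+1}\}.
\end{equation}

Let $\gamma_{j^*}$ be a least entry of $\gamma$. Begin a lattice path for $\alpha$ and $\gamma$ by moving in straight lines through
\[
(0,0),\ (i_0,0),\ (i_0,1),\ (i_1,1),\ \dots,\ (i_{j^*},j^*).
\]
The first coordinate moves at level $j$ only if $j=0$ or $\tau_j>\tau_{j-1}$. In either case $\tau_j=k-\gamma_j$, so the values stay at most $k$ during this move. By \eqref{eq:cross}, the same holds when the second coordinate moves.

Now $\max\alpha\leq\max\beta\leq k-\gamma_{j^*}=\tau_{j^*}$. So $i_{j^*}$ is the first position of the least entry of $\alpha$, and every point at level $j^*$ has value at most $k$. By symmetry, there is a suitable path to the final corner from $(i',j^*)$, where $i'$ is the last position of the least entry of $\alpha$. Join the two paths along level $j^*$.
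\end{proof}

Call a set $X$ with $x\in X\subseteq V(H)-\{y\}$ \emph{tight} if $c(X)\leq c(X')$ whenever $x\in X'\subseteq X$. Call $X$ a \emph{minimum cut} if it has the least order of any set containing $x$ and avoiding $y$. Every minimum cut is tight.

\begin{lemma}
\label{lem:uncross}
Let $Z_0,\dots,Z_r$ be a chain. Each of the following operations gives a chain, and increases no entry of the trace.
\begin{enumerate}
\item[(a)] Replace each $Z_i$ by $Z_i\cup X$, where $X$ is tight.
\item[(b)] Replace each $Z_i$ by $Z_i\cap X$, where $x\in X$ and $c(X)\leq c(W)$ whenever $X\subseteq W\subseteq X\cup Z_r$. In particular, $X$ may be any minimum cut.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $D$ is good, and $U$ is a set with $c(D'\cap U)\leq c(D')$ for all $D'\subseteq D$. Intersect every set in a derivation of $D$ with $U$. By the second formula in \eqref{eq:load}, no load increases. Hence $D\cap U$ is good.

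In case (a), tightness and \eqref{eq:sub} give $c(Z_i\cup X)\leq c(Z_i)$. Tightness and \eqref{eq:posi} give $c(D'-X)\leq c(D')$ for every set $D'$ avoiding $x$. In case (b), \eqref{eq:sub} gives $c(W\cap X)\leq c(W)$ for every $W\subseteq Z_r$. So in both cases the new differences are good, and the orders of the sets and of their differences do not increase. The result follows from \eqref{eq:load}.
\end{proof}

The following lemma is the key to the algorithm.

\begin{lemma}
\label{lem:best}
If $H$ has a sweep, then it has a sweep whose trace $\alpha$ satisfies $\alpha\preceq\beta$ for the trace $\beta$ of every sweep of $H$.
\end{lemma}
\begin{proof}
Let $S$ be a sweep with the least possible peak $M$.

\begin{claim}
\label{claim:descent}
There is a chain from $\{x\}$ to a minimum cut whose trace $\rho$ satisfies $\max\rho\leq M$, and $\rho^+\leq\beta^+$ for the trace $\beta$ of every sweep.
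\end{claim}
\begin{proof}
We construct tight sets $X_0\subset X_1\subset\cdots$ of decreasing order, starting with $X_0:=\{x\}$. Stop when $X_j$ is a minimum cut.

Suppose that $X_j$ is not a minimum cut. By tightness and \eqref{eq:sub}, its union with any minimum cut is a minimum cut $U$. Apply Lemma~\ref{lem:uncross}(a) to $S$ with $X_j$, and then apply (b) with $U$. This gives a chain with peak at most $M$ from $X_j$ to a set of smaller order. Among all chains from $X_j$ to a set of smaller order, choose one with least peak $p_j$. Thus $p_j\leq M$. Say this chain ends at $Z$.

Let $X_{j+1}$ have least order subject to $x\in X_{j+1}\subseteq Z$. By \eqref{eq:sub} and the tightness of $X_j$, we may assume that $X_j\subseteq X_{j+1}$. The set $X_{j+1}$ is tight, and $c(X_{j+1})<c(X_j)$. By Lemma~\ref{lem:uncross}(b), there is a chain from $X_j$ to $X_{j+1}$ with peak at most $p_j$.

Concatenate these chains, and let $\rho$ be the resulting trace. Since $c(X_0)\leq M$, we have $\max\rho\leq M$. Now let $Z_0,\dots,Z_r$ be a sweep with trace $\beta$, and suppose that $\beta^+(\tau)$ is finite. An entry in an odd position is at least the preceding entry. So $\beta^+(\tau)=c(Z_i)$ for some $i$ such that the chain $Z_0,\dots,Z_i$ has peak at most $\tau$.

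Let $j^*$ be the least index with $c(X_{j^*})\leq c(Z_i)$. For $j<j^*$, Lemma~\ref{lem:uncross}(a) shows that $Z_0\cup X_j,\dots,Z_i\cup X_j$ is a chain with peak at most $\tau$ from $X_j$ to a set of smaller order. Hence $p_j\leq\tau$. Also $c(X_0)=\beta_0\leq\tau$. Therefore $\rho^+(\tau)\leq c(X_{j^*})\leq\beta^+(\tau)$.
\end{proof}

Let $R$ be the chain in Claim~\ref{claim:descent}, and say it ends at $X$. Apply the claim again with $x$ and $y$ exchanged, then take complements and reverse the order. This gives a chain $R'$ from a minimum cut to $V(H)-\{y\}$. Its trace $\rho'$ satisfies $\max\rho'\leq M$, and $(\rho')^-\leq\beta^-$ for the trace $\beta$ of every sweep. These properties are preserved when Lemma~\ref{lem:uncross}(a) is applied to $R'$ with $X$. So we may assume that $R'$ starts at a minimum cut $X'\supseteq X$.

Applying (a) with $X$ and then (b) with $X'$ turns $S$ into a chain from $X$ to $X'$ with peak at most $M$. Insert this chain between $R$ and $R'$. The result is a sweep whose trace $\alpha$ begins with $\rho$, ends with $\rho'$, and has maximum at most $M$. Thus $\alpha^+\leq\rho^+$ and $\alpha^-\leq(\rho')^-$, as required.
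\end{proof}

Call a sweep as in Lemma~\ref{lem:best} \emph{optimal}. Say a family $\F$ of sequences \emph{represents} $H$ if, for every sequence $\gamma$,
\[
\text{some member of $\F$ fits $\gamma$}\quad\Longleftrightarrow\quad\text{some sweep of $H$ fits $\gamma$.}
\]
A sequence $\alpha$ represents $H$ if $\{\alpha\}$ does. By Lemma~\ref{lem:profile}, the trace of an optimal sweep represents $H$. The next lemma shows how to find a short representative without finding an optimal sweep.

\begin{lemma}
\label{lem:compress}
Suppose that $\F$ represents $H$, and let $\F':=\{\beta\in\F:\max\beta\leq k\}$. If $\F'$ is empty, then the one-term sequence $(k+1)$ represents $H$. Otherwise, define
\[
f^+(\tau):=\min_{\beta\in\F'}\beta^+(\tau),\qquad
f^-(\tau):=\min_{\beta\in\F'}\beta^-(\tau),\qquad
M:=\min_{\beta\in\F'}\max\beta.
\]
Say $f^+$ drops to the values $u_0>\dots>u_a$ at the points $\tau_0<\dots<\tau_a$, and $f^-$ drops to the values $u'_0>\dots>u'_b$ at the points $\tau'_0<\dots<\tau'_b$. Then
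\[
\alpha:=(\tau_0,u_0,\dots,\tau_a,u_a,\ M,\ u'_b,\tau'_b,\dots,u'_0,\tau'_0)
\]
represents $H$ and has at most $4|V(H)|$ entries. Each entry is the weight of a set of edges of $H$.
\end{lemma}
\begin{proof}
A sequence with an entry greater than $k$ fits nothing. This proves the first statement, and shows that $\F'$ represents $H$.

Suppose that $\F'\neq\emptyset$. Then some sweep fits the sequence $(0)$, so $H$ has an optimal sweep, and its trace $\beta_*$ has maximum at most $k$. For $\tau,u\in[0,k]$ and every sequence $\beta$ with maximum at most $k$,
\begin{align*}
\beta\text{ fits }(k-\tau,\,k-u,\,0)&\iff\beta^+(\tau)\leq u,\\
\beta\text{ fits }(0,\,k-u,\,k-\tau)&\iff\beta^-(\tau)\leq u,\\
\beta\text{ fits }(k-\tau)&\iff\max\beta\leq\tau.
\end{align*}
Both $\F'$ and $\beta_*$ represent $H$, so $(f^+,f^-,M)$ is the profile of $\beta_*$. Hence $u_i\leq\tau_i\leq M$ and $u'_i\leq\tau'_i\leq M$ for each $i$, and $u_a=u'_b=\min\beta_*$. It follows that $\alpha$ has the same profile as $\beta_*$. By Lemma~\ref{lem:profile}, $\alpha$ represents $H$.

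Every entry of $\alpha$ is an entry of $\beta_*$. The numbers $u_i$ are distinct orders of sets in one sweep, so there are at most $|V(H)|-1$ of them. The same holds for the numbers $u'_i$.
\end{proof}

\section{An Algorithm for Treewidth Two}
\label{sec:algorithm}

This section proves Theorem~\ref{thm:easy}. Let $H$ be the edge-disjoint union of $H_1$ and $H_2$, and let $H$ have terminals $x,y$. We call $H$ a \emph{parallel composition} if $H_1$ and $H_2$ both have terminals $x,y$ and share no other vertex. We call $H$ a \emph{series composition} if $H_1$ has terminals $x,z$, while $H_2$ has terminals $z,y$, and $z$ is their only common vertex.

We use two simple facts. First, a set of non-terminal vertices of $H_a$ has the same order in $H_a$ and in $H$. So it is good in one graph if and only if it is good in the other. Second, an embedding of $H$ restricts to embeddings of $H_1$ and $H_2$ in the same tree, and each load for $H$ is the sum of the loads for $H_1$ and $H_2$.

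In the next two lemmas, $\alpha^1$ represents $H_1$ and $\alpha^2$ represents $H_2$.

\begin{lemma}
\label{lem:parallel}
If $H$ is a parallel composition, then the family of all merges of $\alpha^1$ and $\alpha^2$ represents $H$.
\end{lemma}
\begin{proof}
Say three sequences \emph{fit together} if there is a three-dimensional lattice path along which the sum of the three entries is at most $k$. By projecting the path, this holds if and only if any one specified sequence fits some merge of the other two. Apply the definition of representation first to $\alpha^1$ and then to $\alpha^2$. It follows that some merge of $\alpha^1$ and $\alpha^2$ fits $\gamma$ if and only if $H_1$ and $H_2$ have sweeps whose traces $\beta^1,\beta^2$ fit together with $\gamma$. We show that this holds if and only if some sweep of $H$ fits $\gamma$.

Suppose that a sweep of $H$ with trace $\beta$ fits $\gamma$. It has peak at most $k$, so it comes from an embedding of congestion at most $k$. Restricting this embedding gives sweeps of $H_1$ and $H_2$ with traces $\beta^1$ and $\beta^2$, where $\beta=\beta^1+\beta^2$. Replace each step along $\beta$ by a step along $\beta^1$ followed by a step along $\beta^2$. The intermediate sum is at most the adjacent entry of $\beta$ in an odd position. So $\beta^1$, $\beta^2$ and $\gamma$ fit together.

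Conversely, suppose that $\beta^1$, $\beta^2$ and $\gamma$ fit together. Whenever the lattice path enters an odd position of $\beta^1$ or $\beta^2$, make it take its next step in that coordinate immediately. This replaces an entry by one that is no larger, so all sums stay at most $k$. The path now describes an order in which to add the differences of the two sweeps, one at a time. This is a sweep of $H$, and it fits $\gamma$.
\end{proof}

Write $\alpha[i,j]$ for the segment $(\alpha_i,\dots,\alpha_j)$, which is read backwards if $i>j$. Let $p$ and $q$ be the last positions of $\alpha^1$ and $\alpha^2$.

\begin{lemma}
\label{lem:series}
If $H$ is a series composition, then $H$ is represented by the family $\F$ of all sequences
\[
\bigl(\alpha^1[0,i],\ \alpha^1_i+\alpha^2_l,\ \alpha^2[l,q]\bigr)
\]
for which $\alpha^1[p,i]$ fits $\alpha^2[0,l]$.
\end{lemma}
\begin{proof}
Suppose that $\delta=(\delta',d,\delta'')$, where the entry $d$ is at least the last entry of $\delta'$ and at least the first entry of $\delta''$. Then, for every sequence $\eta=(\eta_0,\dots,\eta_e)$,
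\begin{equation}
\label{eq:splice}
\eta\text{ fits }\delta\iff
\text{for some $i$,}\quad\eta[0,i]\text{ fits }\delta',\quad\eta_i+d\leq k,\quad\eta[i,e]\text{ fits }\delta''.
\end{equation}
Indeed, any steps along $\eta$ taken at the entry $d$ can be taken at a neighbouring entry instead.

Let $\gamma=(\gamma_0,\dots,\gamma_r)$. Say $\alpha^1,\alpha^2,\gamma$ \emph{meet} if there are positions $i,l,j$ such that:
\begin{enumerate}
\item[(i)] $\alpha^1[0,i]$ fits $\gamma[0,j]$,
\item[(ii)] $\alpha^2[l,q]$ fits $\gamma[j,r]$,
\item[(iii)] $\alpha^1[p,i]$ fits $\alpha^2[0,l]$,
\item[(iv)] $\alpha^1_i+\alpha^2_l+\gamma_j\leq k$.
\end{enumerate}
By \eqref{eq:splice}, these sequences meet if and only if some member of $\F$ fits $\gamma$. Also by \eqref{eq:splice}, for fixed $l$ and $j$, conditions (i), (iii) and (iv) hold for some $i$ if and only if
\[
\alpha^1\ \text{ fits }\ \bigl(\gamma[0,j],\ \gamma_j+\alpha^2_l,\ \alpha^2[l,0]\bigr).
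\]
Similarly, for fixed $i$ and $j$, conditions (ii), (iii) and (iv) hold for some $l$ if and only if
\[
\alpha^2\ \text{ fits }\ \bigl(\alpha^1[p,i],\ \alpha^1_i+\gamma_j,\ \gamma[j,r]\bigr).
\]
These equivalences hold for arbitrary sequences. So we may apply the definition of representation to $\alpha^1$ and then to $\alpha^2$. Thus $\alpha^1,\alpha^2,\gamma$ meet if and only if $H_1$ and $H_2$ have sweeps with traces $\beta^1,\beta^2$ such that $\beta^1,\beta^2,\gamma$ meet. We show that this holds if and only if some sweep of $H$ fits $\gamma$.

Suppose that a sweep of $H$ fits $\gamma$, and take a corresponding embedding of congestion at most $k$. Let $u$ be the node separating $x$, $y$ and $z$. The restrictions to $H_1$ and $H_2$ give traces $\beta^1$ and $\beta^2$, along the paths from $x$ to $z$ and from $z$ to $y$. Let $i$ and $l$ be the positions of $u$ in these traces. Let $j$ be a position of $\gamma$ that the lattice path pairs with $u$. Conditions (i), (ii) and (iv) hold because loads add. On the path from $z$ to $u$ the two loads sum to at most $k$. Stepping alternately along the two traces, as in Lemma~\ref{lem:parallel}, gives (iii).

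Conversely, suppose that $\beta^1,\beta^2,\gamma$ meet at positions $i,l,j$. If $i$ is odd then $\beta^1_{i+1}\leq\beta^1_i$, so (i)--(iv) remain true with $i+1$ in place of $i$. Thus we may assume that $i$ is even, and similarly that $l$ is even. Let $Z^1$ and $Z^2$ be the sets at these positions in the two sweeps, and define
\[
Y:=(V(H_1)-Z^1)\cup Z^2.
\]
Treat the lattice path in (iii) as in Lemma~\ref{lem:parallel}, so that it never waits at an odd position. It starts at $\{z\}$, which therefore has order at most $k$ in $H$. It then builds $Y$ by adding differences of the two sweeps, with every load at most $k$. Hence $Y$ is good in $H$.

Now follow the sweep of $H_1$ as far as $Z^1$, add $Y$, and then add the remaining differences of the sweep of $H_2$. This is a sweep of $H$. Its trace consists of $\beta^1$ up to position $i$, then the entry $\beta^1_i+\beta^2_l$, and then $\beta^2$ from position $l$ onwards. By (i), (ii) and (iv), it fits $\gamma$.
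\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:easy}]
Assume that $n\geq 2$ and $k\geq 0$. Add edges of weight $0$ so that $G$ is a $2$-tree. This does not change $\con(G)$. Choose the ends $x,y$ of any edge as terminals. It is standard that $G$ can then be built from single edges by $O(n)$ series and parallel compositions, and that such a construction can be found in linear time.

For each graph $H$ in the construction, we compute a sequence of length at most $4n$ that represents $H$. An edge of weight $d$ is represented by $(d)$. For a composition, Lemma~\ref{lem:parallel} or Lemma~\ref{lem:series} gives a family $\F$ that represents $H$. To apply Lemma~\ref{lem:compress}, we must test whether $\F'$ is empty, and compute $f^+$, $f^-$ and $M$. Consider the $O(n^2)$ grid points $(i,l)$, where $(i,l)$ has value $\alpha^1_i+\alpha^2_l$.

In the series case, one search from $(p,0)$ through points of value at most $k$ finds the pairs $(i,l)$ that define members of $\F$. This search decreases the first coordinate and increases the second. There are $O(n^2)$ members, each of length $O(n)$. Their profiles, and the pointwise minima of these profiles, can be computed directly in $O(n^4)$ operations.

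In the parallel case, the members of $\F'$ correspond to lattice paths through points of value at most $k$. Discard every point that lies on no such path. If no point remains, then $\F'$ is empty. Otherwise, $f^+(\tau)$ is the least value that can be reached from $(0,0)$ by increasing steps through remaining points of value at most $\tau$. The function $f^-$ is found in the same way from $(p,q)$, and $M$ is the least $\tau$ for which $(p,q)$ is reached from $(0,0)$. Only the $O(n^2)$ values of grid points need to be tried for $\tau$. So this case also takes $O(n^4)$ operations.

After $O(n^5)$ operations we have a sequence $\alpha$ representing $G$. Now $\con(G)\leq k$ if and only if $G$ has a sweep with peak at most $k$. This holds if and only if $\alpha$ fits $(0)$, that is, if and only if $\max\alpha\leq k$.

By Lemma~\ref{lem:compress}, each entry of a stored representative is $k+1$ or the weight of a set of edges. So for integer weights all numbers have polynomially many bits, and binary search on $k$ finds $\con(G)$ in polynomial time. The statement about $\tw(L(G))$ follows from Theorem~\ref{thm:HW}.
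\end{proof}

\end{document}
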